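# Reaching the Energy-Reliability Limit of Spin Torque Switches for Threshold Logic and Interconnects

Claude

*Autonomous unpublished manuscript*

**Abstract:** Spin-torque switches have been proposed as low-energy thresholding devices and interconnect receivers, on the basis of estimates for a fixed current pulse. This paper determines the least Joule energy with which such a switch can be written at a prescribed error rate $\varepsilon$. We first prove a lower bound for all devices and waveforms. We then show that an overdamped domain-wall switch, driven by an explicit pulse, attains it in the limit of a high barrier. The minimum is $4k_BT(R/R_*)(\sqrt S+\sqrt{\ln(1/\varepsilon)})^2$. Here $R$ is the resistance of the current path, $R_*$ is a device constant, and $S$ is an explicit action that reduces to the thermal barrier $\Delta$ for slow writes. In contrast, every waveform for the standard collinear macrospin switch costs at least a multiple of the product $\Delta\ln(1/\varepsilon)$. In a design example with barriers of 40–60 $k_BT$ and error rates of $10^{-9}$–$10^{-15}$, the pulse is provably within 20% of optimal. At equal $R/R_*$ it uses 6 to 10 times less energy than any pulse for the collinear macrospin. Finally, we apply the result to threshold gates and global interconnects.

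## 1. Energy Limits of Spin-Torque Switches

Roy, Sharad, Fan and Yogendra [1] proposed the domain-wall switch (DWS) as a current comparator for threshold logic, neural circuits and on-chip links. For a 40 $k_BT$ device they estimated a line loss of about 0.45 fJ per bit. Later work simulated spin-Hall receivers in more detail [2]. These are estimates for particular designs. They do not say how little energy would suffice at a given error rate.

Work on optimal pulses may be divided into deterministic and thermal treatments.

- **Deterministic treatments.** Minimum-loss waveforms are known for domain walls [3] and for macrospins driven by spin-transfer or spin-orbit torque [4, 5]. Dunn and Kamenev [4] showed that the optimal current is twice the one that balances relaxation. They estimated that its duration must grow as $\ln(\Delta/\varepsilon)$. In these works noise is omitted, or is added after the pulse has been optimized.
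- **Thermal treatments.** Large-deviation theory describes how a force enhances a rare switching event [6–8]. A logic device works in the opposite regime, where failure is the rare event. Relative-entropy costs of erasure have also been studied [9], in a setting where the control may depend on the state.

To our knowledge, the minimum over all waveforms at a prescribed small error rate has not been determined before. Section 1.1 gives a general lower bound, and section 1.2 shows that the collinear macrospin misses it by an unbounded factor. Section 2 contains the main result: a DWS reaches the bound without feedback. All numbers below are evaluated from the formulas, and no simulations are used.

### 1.1 A Limit for All Devices and Waveforms

Let the state $X$ consist of finitely many magnetic variables, driven by a vector $W$ of independent Wiener processes. We assume that the equations of motion have a unique solution in law. We also assume that the signal current acts through the same channels as the thermal noise, so that it replaces $dW$ by $dW+I(t)\,b(t,X)\,dt$. For a write window $T_d$, define

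$$r=2k_BT|b|^2,\qquad R_*=\sup r,\qquad s(I)^2=\frac{R_*}{2k_BT}\int_0^{T_d}I^2dt. \tag{1}$$

The quantity $R_*$ has the units of a resistance. The Joule energy in a path of resistance $R$ is

$$E=R\int_0^{T_d}I^2dt=2k_BT\,\frac{R}{R_*}\,s^2. \tag{2}$$

This setting includes the stochastic Landau-Lifshitz-Gilbert equation on any micromagnetic mesh. A torque linear in the current is equivalent to a field $I g_j$ on cell $j$. The thermal field on that cell is white, with intensity $2\alpha k_BT/(\gamma M_sV_j)$ [10]. Hence $r=\sum_j\gamma M_sV_j|g_j|^2/\alpha$.

Let $Q$ be the standard normal tail function, and write $z_p=Q^{-1}(p)$. The following lemma is the Gaussian shift inequality [11], in a form that allows the shift to depend on the state.

**Lemma 1.** *Let $P$ and $P'$ be the laws of the device under currents $I$ and $I'$, from the same initial distribution. Suppose $s(I'-I)\le s$ along every history. Then, for every event $A$,*

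$$|Q^{-1}(P(A))-Q^{-1}(P'(A))|\le s.$$

*Proof.* By Girsanov's theorem, $P'$ is obtained from $P$ with the weight $e^{M-[M]/2}$. Here $M=\int(I'-I)\,b\cdot dW$, and its quadratic variation satisfies $[M]\le s^2$.

Take an independent standard normal $G$ and put $N=M+\sqrt{s^2-[M]}\,G$. For every real $\mu$,

$$\mathbb E e^{\mu N}=e^{\mu^2s^2/2}\,\mathbb E e^{\mu M-\mu^2[M]/2}=e^{\mu^2s^2/2}.$$

So $N$ is normal with mean zero and variance $s^2$. Averaging over $G$ also gives $P'(A)=\mathbb E[1_Ae^{N-s^2/2}]$.

Among events of probability $Q(z)$, this expectation is largest for $\{N>sz\}$, where it equals $Q(z-s)$. The complement of $A$ gives the opposite inequality. ∎

**Theorem 1.** *Suppose the output flips during the window with probability $\delta$ when $I=0$. A current that flips it with error rate at most $\varepsilon$ must have*

$$s\ge z_\delta+z_\varepsilon. \tag{3}$$

*Proof.* Apply Lemma 1 to the event that the output has flipped. Its probability is $\delta$ without the current and at least $1-\varepsilon$ with it. ∎

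The bound covers any polarizer geometry and any resonant or chirped waveform. It also covers feedback schemes that respect a fixed energy budget on every write.

### 1.2 Collinear Macrospin Switches

Consider a macrospin of volume $V$ with energy $-\Delta k_BT\cos^2\theta$, a polarizer along the easy axis, and constant spin efficiency $\eta$. Then

$$r=R_*\sin^2\theta,\qquad R_*=\frac{\gamma(\hbar\eta/2e)^2}{\alpha M_sV}. \tag{4}$$

The coupling vanishes at the pole, where the magnet rests. The next theorem shows that no waveform can make up for this.

**Theorem 2.** *Let $\Delta\ge1$, and start the macrospin in thermal equilibrium within one hemisphere. Every waveform fixed in advance, of any duration, that has error rate at most $\varepsilon$ satisfies*

$$s^2\ge\frac{2\Delta}{1+5/\Delta}\Big[(1-\delta)\ln\frac1\varepsilon-H_2(\delta)\Big], \tag{5}$$

*where $H_2$ is the binary entropy in nats.*

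*Proof.* Without current, the mean of $\sin^2\theta$ equals its equilibrium value $\langle\sin^2\theta\rangle$ at all times, because the two hemispheres are equivalent. By Girsanov's theorem, the relative entropy of the undriven law with respect to the driven law is therefore $\tfrac12s^2\langle\sin^2\theta\rangle$.

Relative entropy cannot increase when only the final hemisphere is observed. Hence

$$\tfrac12s^2\langle\sin^2\theta\rangle\ge(1-\delta)\ln(1/\varepsilon)-H_2(\delta).$$

It remains to bound the average. The variable $m=|\cos\theta|$ has density proportional to $e^{\Delta m^2}$ on $[0,1]$, and

$$\sin^2\theta=2m(1-m)+(1-m)^2.$$

The derivative of $(1-m)e^{\Delta m^2}$ integrates to $-1$, which gives $2\Delta\langle m(1-m)\rangle<1$. The weight $e^{-\Delta(1-m^2)}$ lies between $e^{-2\Delta(1-m)}$ and $e^{-\Delta(1-m)}$, so

$$\langle(1-m)^2\rangle\le\frac{2/\Delta^3}{(1-e^{-2\Delta})/(2\Delta)}\le\frac5{\Delta^2}.$$

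Thus $\langle\sin^2\theta\rangle\le(1+5/\Delta)/\Delta$. ∎

The factor $\ln(1/\varepsilon)$ in the estimate of [4] is therefore unavoidable for this device.

## 2. Domain-Wall Switches that Reach the Limit

A domain wall feels the current wherever it sits. This alone does not make eq. 3 attainable. A pulse fixed in advance must also handle walls that lag behind it, and walls that cross the barrier and then fall back.

### 2.1 Device Model and Write Pulse

We use the rigid-wall model in its overdamped form. The wall has position $q$, friction coefficient $\Gamma$ and diffusion constant $D=k_BT/\Gamma$. The current exerts a force $\beta I$, so $R_*=\beta^2/\Gamma$. The fixed end domains of the DWS confine the wall to $|q|\le a$.

This model describes a wall whose internal angle is locked. It also follows from the position-angle equations [12], at any damping, when the hard-axis anisotropy vanishes. In that case, for wall width $\lambda$, cross-section $A_c$ and non-adiabatic coefficient $\xi$, eliminating the angle gives

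$$(1+\alpha^2)\,\dot q=\frac{\gamma}{2M_sA_c}\Big[\alpha\lambda F+(1+\alpha\xi)\frac{\hbar\eta}{e}I\Big]+\text{noise},$$

where $F$ is the pinning force. For small $\alpha$, the resulting $R_*$ is that of eq. 4 with $V=A_c\lambda/2$. Comparing the two devices at equal $R_*$ therefore does not favour the wall unless the macrospin is smaller than this volume.

Put $x=q/a$, measure time in units of $a^2/D$, and let $u=a\beta I/k_BT$. The window becomes $\tau=DT_d/a^2$, and

$$dx=[f(x)+u(t)]\,dt+\sqrt2\,dW+d\ell^--d\ell^+,\qquad s^2=\frac12\int_0^\tau u^2dt. \tag{6}$$

The nondecreasing processes $\ell^\mp$ reflect the wall at $x=\mp1$. The pinning force $f=-U'$ is odd and Lipschitz with constant $K$. The barrier is $\Delta=\int_0^1f$.

Call $f$ **admissible** if it is nonnegative and concave on $[0,1]$. A concavity condition of this kind is familiar from correlation inequalities for ferromagnets [13]. It holds for:

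- a parabolic barrier, $f=2\Delta x$;
- a sinusoidal potential, $f=\frac\pi2\Delta\sin\pi x$;
- a quartic double well, $f=4\Delta x(1-x^2)$.

The output is the sign of $x(\tau)$. Let $\delta$ be the probability that an undriven wall started at $-1$ has $x(\tau)>0$. Let $\varepsilon(u)$ be the probability that $x(\tau)\le0$ under the drive $u$, **maximized over all starting positions**. No reset or settling time is thus assumed. Write $s_{\min}(\varepsilon)$ for the infimum of $s$ over waveforms with $\varepsilon(u)\le\varepsilon$.

To construct the pulse, choose $\nu>0$ so that

$$\int_0^1\frac{dy}{v(y)}=\tau,\qquad v(y)=\sqrt{f(y)^2+\nu}. \tag{7}$$

There is exactly one such $\nu$. The integral decreases to zero as $\nu$ grows, and it diverges as $\nu\to0$ because $|f(y)|\le Ky$. Note that $\sqrt\nu\le1/\tau$.

Let $y(t)$ solve $\dot y=-v(y)$ with $y(0)=1$, so that $y(\tau)=0$. Define

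$$w(t)=f(y(t))+v(y(t)),\qquad S=\frac14\int_0^\tau w^2dt,\qquad\sigma=\sqrt{2S}=s(w). \tag{8}$$

With $p=(f+v)/2$ we have $p^2-fp=\nu/4$. Changing variables from $t$ to $y$ gives

$$S=\int_0^1p\,dy-\frac{\nu\tau}4=\frac\Delta2+\frac14\int_0^1\Big(\frac{f^2}v+v\Big)dy. \tag{9}$$

For admissible $f$, we have $S-\Delta=\frac14\int_0^1(v-f)^2/v\,dy$, which lies between $0$ and $1/(4\tau)$.

The drive $w$ carries a noiseless wall along $-y(t)$ to the top of the barrier. It is the usual deterministic optimum, and for slow writes it reduces to the rule $w=2f$ of [4]. The new result concerns multiples of $w$ at nonzero temperature.

### 2.2 Error Rate of the Pulse

**Theorem 3.** *Let $f$ be admissible and $\tau>0$. Then $\varepsilon(2w)\le\delta$ and $z_\delta\le\sigma$. For every $\varepsilon\in[\delta,\frac12]$,*

$$z_\delta+z_\varepsilon\;\le\;s_{\min}(\varepsilon)\;\le\;z_\delta+z_\varepsilon+2(\sigma-z_\delta). \tag{10}$$

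*The upper bound is achieved by $u=cw$, with $c=2-(z_\delta-z_\varepsilon)/\sigma$.*

#### A. Comparison with a Stored Bit

We compare the driven wall with an undriven wall that already holds the desired bit. Closing the distance between two diffusions by an added drift is the idea of coupling by change of measure [14]. Here a single deterministic drift works for every noise history, and its cost turns out to be sharp.

**Lemma 2.** *Let $x$ and $\tilde x$ solve eq. 6 with the same noise and with drives $u$ and $\tilde u$. Let $g(t)\ge0$ be continuously differentiable, with $\tilde x(0)\le x(0)+g(0)$. Suppose that*

$$f(\zeta+g)-f(\zeta)\le u-\tilde u+\dot g$$

*whenever $\zeta$ and $\zeta+g$ lie in $[-1,1]$. Then $\tilde x\le x+g$ throughout the window.*

*Proof.* The noise cancels in $Z=\tilde x-x-g$, so $Z$ is continuous and of bounded variation.

When $Z>0$, we have $-1\le x\le x+g<\tilde x\le1$. Then $\tilde x$ is not at the left stop and $x$ is not at the right stop, so no reflection term can increase $Z$. By the hypothesis,

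$$dZ\le[f(\tilde x)-f(x+g)]\,dt\le KZ\,dt.$$

Since $Z(0)\le0$, Gronwall's inequality shows that $Z$ never becomes positive. ∎

Taking $g=0$ shows that the wall position is **monotone** in the starting point and in the drive. This holds for any Lipschitz $f$.

**Lemma 3.** *If $f$ is admissible, $y\ge0$, and $\zeta,\ \zeta+2y\in[-1,1]$, then*

$$f(\zeta+2y)-f(\zeta)\le2f(y).$$

*Proof.* If $\zeta\le0\le\zeta+2y$, the left side is $f(\zeta+2y)+f(|\zeta|)$. These two arguments have mean $y$, so concavity gives the claim.

If $\zeta\ge0$, concavity and $f(0)=0$ give $f(\zeta+2y)-f(\zeta)\le f(2y)\le2f(y)$. The remaining case follows because $f$ is odd. ∎

*Proof of Theorem 3.* Drive $x$ with $u=2w$ from any starting point. Let $\tilde x$ be undriven and start at $+1$. Take $g=2y(t)$.

Then $\tilde x(0)=1\le x(0)+2$, and $u+\dot g=2f(y)$. Lemmas 2 and 3 give $\tilde x\le x+2y$. Since $y(\tau)=0$,

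$$x(\tau)\ge\tilde x(\tau)\quad\text{for every noise history.} \tag{11}$$

By symmetry, $\tilde x(\tau)\le0$ has probability $\delta$. Hence $\varepsilon(2w)\le\delta$.

Theorem 1, applied with the starting point $-1$, gives the lower bound in eq. 10. Applied to the pulse $2w$, it gives $2\sigma\ge2z_\delta$. In particular, the stated $c$ lies in $[1,2]$.

Finally, apply Lemma 1 to the drives $2w$ and $cw$, at each starting point:

$$Q^{-1}(\varepsilon(cw))\ge z_\delta-(2-c)\sigma=z_\varepsilon.$$

This pulse has $s=c\sigma=2\sigma-z_\delta+z_\varepsilon$, which is the upper bound. ∎

#### B. Closing the Gap

The two sides of eq. 10 differ by $2(\sigma-z_\delta)$. To show that this is small, we need upper bounds on $\delta$.

**Lemma 4.** *For any odd Lipschitz $f$,*

$$\delta\le\frac12\Big[1+\frac{(1+K\tau)^2}\tau\Big]e^{K\tau-S}, \tag{12}$$

$$\delta\le\frac{\tau}{2\bar t},\qquad\bar t=\int_0^1e^{U(y)}\int_y^1e^{-U(\zeta)}\,d\zeta\,dy. \tag{13}$$

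*Proof.* Let $t_0$ be the time at which the undriven wall, started at $-1$, first reaches $0$. By symmetry, $\delta=\frac12P(t_0\le\tau)$. Until that time, $Y=-x$ obeys $dY=f(Y)dt-\sqrt2\,dW-d\ell^-$.

Put $\varphi(Y)=\int_Y^1p$. The generator of $Y$ multiplies $e^\varphi$ by

$$p^2-fp-p'\le\rho,\qquad\rho=\nu/4+K,$$

because $|p'|=|f'|(1+f/v)/2\le K$. Itô's formula applies, since $\varphi'$ is Lipschitz. With $t_1=\min(t_0,\tau)$, it gives

$$\mathbb E\,e^{\varphi(Y(t_1))-\rho t_1}\le1+p(1)\,\mathbb E\,\ell^-(t_1).$$

The equation for $Y$ gives $\mathbb E\,\ell^-(t_1)\le1+K\tau$, and $p(1)\le v(1)\le K+1/\tau$. On the event $t_0\le\tau$, the exponent on the left is at least $\varphi(0)-\rho\tau=S-K\tau$, by eq. 9. This proves eq. 12.

For eq. 13, $\bar t$ is the standard expression for the mean first-passage time $\mathbb Et_0$. By monotonicity, $-1$ is the slowest starting point. The Markov property then gives $P(t_0>n\tau)\le P(t_0>\tau)^n$. Summing over $n\ge0$ yields $\bar t\le\tau/P(t_0\le\tau)$. ∎

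**Theorem 4.** *Fix an admissible shape $f_0$ with $\int_0^1f_0=1$, and fix $\tau_0>0$. Let $f=\Delta f_0$ and $\tau=\tau_0/\Delta$. As $\Delta\to\infty$, uniformly for $\delta\le\varepsilon\le\frac12$,*

$$s_{\min}=\sqrt{2S}+z_\varepsilon+O\!\Big(\frac{\ln\Delta}{\sqrt\Delta}\Big),$$

$$\boxed{E_{\min}=4k_BT\,\frac R{R_*}\Big(\sqrt S+\sqrt{\ln(1/\varepsilon)}\Big)^2(1+o(1)).} \tag{14}$$

*No device of section 1.1 with the same $R/R_*$ and $\delta$ uses less energy by more than a relative amount $O(\ln\Delta/\Delta)$.*

*Proof.* In this scaling $K\tau$ is constant and $S$ is proportional to $\Delta$. Eq. 12 gives $\delta\le C\Delta e^{-\sigma^2/2}$, with $C$ independent of $\Delta$.

For $z\ge0$, $Q(z)$ is at least a constant times $e^{-z^2/2}/(1+z)$. Hence $z_\delta^2\ge\sigma^2-O(\ln\Delta)$, and so $\sigma-z_\delta=O(\ln\Delta/\sqrt\Delta)$.

Insert this in eq. 10, and use $z_\varepsilon=\sqrt{2\ln(1/\varepsilon)}+O(1)$ and eq. 2. The last statement follows from Theorem 1. ∎

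The optimal pulse is thus the deterministic one multiplied by about $1+\sqrt{\ln(1/\varepsilon)/S}$. For slow writes, the factor of two in [4] becomes a factor between two and four, set by the error rate.

For $S\approx\Delta$ and $\ln(1/\varepsilon)\le\Delta$, eqs. 5 and 14 show that the DWS improves on every collinear macrospin pulse by an asymptotic factor of at least

$$\frac{\Delta\ln(1/\varepsilon)}{(\sqrt\Delta+\sqrt{\ln(1/\varepsilon)})^2}\ge\frac14\ln\frac1\varepsilon.$$

### 2.3 Choice of the Pinning Potential

**Theorem 5.** *Among all odd Lipschitz forces with barrier $\Delta>0$, the infimum of $S$ is*

$$S_*=\begin{cases}\Delta,&\Delta\tau\ge1,\\[2pt](1+\Delta\tau)^2/(4\tau),&\Delta\tau<1.\end{cases} \tag{15}$$

*It is approached by the admissible forces $f_n(y)=\Delta\min(ny,1)/(1-\frac1{2n})$ on $[0,1]$.*

*Proof.* Let $\bar v=\int_0^1v$. The Cauchy-Schwarz inequality gives $\bar v\ge1/\tau$ and $\int_0^1f^2/v\ge\Delta^2/\bar v$. By eq. 9, $S\ge(\Delta+\bar v)^2/(4\bar v)$. The right side is smallest at $v_*=\max(\Delta,1/\tau)$, where it equals $S_*$.

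Conversely, take any path $y$ in $[0,1]$ that runs from $1$ to $0$ in time $\tau$. Then

$$\tfrac14(f-\dot y)^2\ge p(f-\dot y)-p^2=-p\dot y-\nu/4.$$

Integrating and using eq. 9 gives $S\le\frac14\int_0^\tau(f-\dot y)^2dt$. Choose the path that moves at speed $v_*$ and then rests at $0$. For $f=f_n$, the right side tends to $(\Delta+v_*)^2/(4v_*)=S_*$. ∎

The lower bound in Theorem 4 used only Theorem 1 and eq. 12, and neither requires admissibility. Eq. 14 with $S=S_*$ is therefore the high-barrier optimum over both symmetric potential shapes and waveforms. To leading order, nothing is gained by writing more slowly than $T_d=a^2/(D\Delta)$.

**Design Example:** For the parabolic barrier $f=Kx$, with $K=2\Delta$, eqs. 7 and 8 give

$$y=\frac{\sinh K(\tau-t)}{\sinh K\tau},\qquad w=\frac{Ke^{K(\tau-t)}}{\sinh K\tau},\qquad S=\frac\Delta{1-e^{-2K\tau}}.$$

The pulse is a decaying exponential, like the discharge of a capacitor.

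Take $K\tau=2.5$. In eq. 13, the inner integral is at least $\int_y^1\zeta e^{\Delta\zeta^2}d\zeta$. For $\Delta\ge40$ this gives $\bar t\ge0.44\,e^\Delta\Delta^{-3/2}$, and so $\delta\le1.43\sqrt\Delta\,e^{-\Delta}$. Consequently:

- for $\Delta=40$, we have $z_\delta\ge8.3$ and $2\sigma\le17.95$;
- for $\Delta=60$, we have $z_\delta\ge10.4$ and $2\sigma\le21.99$.

Table-1 follows from eqs. 10 and 5. The macrospin column assumes a spontaneous flip probability of at most $10^{-6}$ during the pulse. Its bound holds for a thermally averaged initial state, whereas the DWS pulse is guaranteed from the worst one.

Table-1 Write energy $s^2$, in units of $2k_BT\,R/R_*$

| $\Delta$ | $\varepsilon$ | This DWS, any pulse | This DWS, pulse $cw$ | Collinear macrospin, any pulse | Gain |
|---|---|---|---|---|---|
| 40 | $10^{-9}$ | ≥ 204 | ≤ 245 | ≥ 1473 | ≥ 6.0× |
| 40 | $10^{-15}$ | ≥ 263 | ≤ 310 | ≥ 2456 | ≥ 7.9× |
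| 60 | $10^{-9}$ | ≥ 268 | ≤ 310 | ≥ 2295 | ≥ 7.4× |
| 60 | $10^{-15}$ | ≥ 336 | ≤ 382 | ≥ 3825 | ≥ 10.0× |

## 3. Application to Threshold Logic and Global Interconnects

By monotonicity, any drive that is pointwise at least $cw$ keeps the error guarantee. This allows the same pulse to serve inputs of varying strength.

Consider a resistive threshold gate whose input and bias lines carry voltages $\pm V_{in}(t)$ with a common envelope. Let $G_{tot}$ be the total conductance. Let $G_m>0$ be the smallest magnitude of the signed conductance sum over all input patterns. As in [1], treat the DWS input as ground, and neglect the noise of the weights.

Choose the envelope so that $G_mV_{in}(t)$ is the current of Theorem 3. Every pattern is then evaluated with error at most $\varepsilon$, whatever the previous output. The dissipation is $G_{tot}\int V_{in}^2dt$, so eqs. 2, 10 and 14 apply with $R=G_{tot}/G_m^2$. The lower bound applies to the pattern of smallest margin, so the envelope is asymptotically optimal.

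For a link, each bit is sent as $\pm cw$ and has error at most $\varepsilon$, regardless of earlier bits. The 10 mm link of [1] has about 1.5 kΩ of line and driver resistance. We treat it as a resistor, as the energy estimate there does.

At 300 K, with $\Delta=40$ and $\varepsilon=10^{-9}$, the design example gives

$$2.5\ \text{fJ}\times\frac{1\,\Omega}{R_*}\;\le\;E_{\min}\;\le\;3.1\ \text{fJ}\times\frac{1\,\Omega}{R_*}.$$

Operation at 2 Gbps corresponds to $a^2/D=16$ ns. The 0.45 fJ budget of [1] is then met if $R_*\ge6.8\ \Omega$, and no waveform meets it with this receiver if $R_*<5.6\ \Omega$. A collinear macrospin receiver would need $R_*>40\ \Omega$.

## 4. Conclusions

The Joule energy of a spin-torque write is bounded below in terms of the error rate, the spontaneous flip probability and the ratio $R/R_*$. A domain-wall switch reaches this bound in the high-barrier limit, for a broad class of pinning potentials and with an explicit open-loop pulse. Its cost is of the order of the sum of the barrier and $\ln(1/\varepsilon)$, whereas a collinear macrospin must pay their product.

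The general lower bound holds for full micromagnetic dynamics. Attainability has been proved for the overdamped rigid wall and for $\varepsilon\ge\delta$. Wall inertia, line capacitance, and the energy of pulse generation, clocking and read-out lie outside that result.
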